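\documentclass[aps,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Optimal phase engineering of spin-wave dark solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact limit of phase engineering in the nonlinear Schr\"odinger model of spin-wave dark solitons. For any total phase shift and peak amplitude, we derive the threshold area $S_0$ above which some input pulse generates $N$ solitons of a required depth, and we construct the optimal pulses. Pure phase modulation yields up to $\lceil S_0\rceil+1$ solitons, against $\lceil 2S_0/\pi\rceil+1$ for phase-shifted rectangular dark pulses, and it lowers each threshold power by a factor between $\pi^2/4$ and 4. For nearly black solitons the gain is unbounded, also relative to linear phase ramps. We further prove that any prescribed set of $N$ dark solitons, with no additional ones, can be generated by $N$ phase steps.
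\end{abstract}

\maketitle

\section{Introduction}

Dark solitons occur in optical fibers, magnetic films, and atomic condensates, and in all these systems their generation is sensitive to the phase of the input~\cite{review,Patton,Wu}. For spin waves in yttrium-iron garnet (YIG) films, Bischof, Slavin, Benner, and Kivshar~\cite{BSBK} showed that a phase shift imposed across a rectangular dark pulse switches the output between even and odd numbers of solitons. They interpreted their data with a diagram giving the soliton number in terms of the pulse area and the total phase shift~\cite{SKB}. In that scheme the phase changes the number by at most one, and it cannot set the depths independently.

The soliton content is known for several other families of inputs, including phase steps~\cite{GKY}, boxes of arbitrary height and phase~\cite{BP,RR}, and slowly varying pulses~\cite{BKK}. For a given general input it can be computed numerically~\cite{MDG}. The work closest to ours is that of Wu, Liu, and Niu~\cite{Wu}, who mapped the scattering problem onto an overdamped pendulum. They designed phase ramps that give a specified number of solitons, and a least-energy imprint that gives one specified soliton, possibly accompanied by others. The duration of bright multisoliton pulses has been optimized as well~\cite{Span}. To our knowledge, it has not been determined how many dark solitons, and how deep, can be obtained from an {\em arbitrary} input of given duration and peak power.

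Here we have two aims. The first is to answer this question exactly, replacing the diagram of Refs.~\cite{BSBK,SKB} by the optimal one. The second is to extend the design of one soliton to that of the whole soliton train. Our results are analytical, and we report no experiments or simulations.

Section~\ref{model} specifies the model and the admissible inputs. Section~\ref{theory} recalls the pendulum description and turns it into a counting criterion. The main Sec.~\ref{results} contains the two results, their derivations, and a comparison with earlier schemes.

\section{Model}
\label{model}

The envelope $U(X,\tau)$ of a spin wave in a lossless film obeys the nonlinear Schr\"odinger (NLS) equation~\cite{BSBK}
\begin{equation}
i\left(U_\tau+v_gU_X\right)+\tfrac12 DU_{XX}-\gamma|U|^2U=0,
\end{equation}
with group velocity $v_g$, dispersion $D$, and nonlinearity $\gamma$, where $D\gamma>0$. Let $u_0$ be the background amplitude. In the frame moving at $v_g$, we measure the field in units of $u_0$, length in units of $\sqrt{D/\gamma}/u_0$, and time in units of $2/(|\gamma|u_0^2)$. After removing the background frequency, and conjugating if $D<0$, we obtain
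\begin{equation}
iu_t+u_{xx}-2(|u|^2-1)u=0.
\label{nls}
\end{equation}

A pulse of duration $T$ then has the length
\begin{equation}
S_0=u_0v_gT\sqrt{\gamma/D},
\end{equation}
which is the {\em area} used in Ref.~\cite{BSBK}. At fixed $T$, the background power is proportional to $S_0^2$. We admit all piecewise continuous complex initial fields with
\begin{equation}
\begin{array}{ll}
u=1, & x<0,\\
|u|\le R, & 0<x<S_0,\\
u=e^{i\Phi}, & x>S_0.
\end{array}
\label{class}
\end{equation}
Here $\Phi$ is the total phase shift, equal to $2\phi$ in the notation of Ref.~\cite{BSBK}. The case $R=0$ is the rectangular dark pulse. The case $R=1$ covers every combination of attenuation and phase modulation, and $R>1$ allows amplification.

Equation~(\ref{nls}) is integrated by means of the Zakharov--Shabat problem~\cite{ZS}
\begin{equation}
\psi_1'=-i\lambda\psi_1+u\psi_2,\qquad
\psi_2'=u^*\psi_1+i\lambda\psi_2,
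\label{zs}
\end{equation}
where a prime denotes $d/dx$. Its discrete eigenvalues $\lambda_n$ are simple and lie in $(-1,1)$. Each corresponds to one dark soliton,
\begin{equation}
|u|^2=1-A_n^2\,{\rm sech}^2[A_n(x+2\lambda_nt-x_n)],
\end{equation}
of depth $A_n=\sqrt{1-\lambda_n^2}$ and minimum intensity $\lambda_n^2$. As in Refs.~\cite{BSBK,SKB,Wu}, counting solitons means counting these eigenvalues.

\section{Theoretical background}
\label{theory}

We first recall the pendulum (Pr\"ufer angle) description~\cite{Wu}, in a form valid for any amplitude profile. Write $\lambda=\sin\alpha$ with $|\alpha|<\pi/2$. On a constant background $e^{i\chi}$, Eq.~(\ref{zs}) has two solutions proportional to $e^{\pm x\cos\alpha}$. Their ratios $\psi_1/\psi_2$ are $e^{i(\chi-\alpha)}$ and $e^{i(\chi+\alpha-\pi)}$, respectively.

Since $|\psi_1|^2-|\psi_2|^2$ is independent of $x$, the solution that decays on the left has $\psi_1/\psi_2=e^{-i\theta}$ with real $\theta$. Equation~(\ref{zs}) gives
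\begin{equation}
\theta'=2\lambda-2\,{\rm Im}\,(ue^{i\theta}),\qquad \theta(0)=\alpha .
\label{pend}
\end{equation}
This solution also decays on the right exactly when
\begin{equation}
F(\lambda)\equiv\theta(S_0;\lambda)+\alpha+\Phi-\pi\in2\pi\mathbb{Z}.
\label{F}
\end{equation}
The function $F$ extends continuously to $[-1,1]$. It is strictly increasing, because both the initial value and the right-hand side in Eq.~(\ref{pend}) increase with $\lambda$. For $R=0$ we have $F=2\lambda S_0+2\alpha+\Phi-\pi$. With $\nu=-\lambda S_0$, Eq.~(\ref{F}) then becomes the known relation $\tan(\nu-\phi)=\sqrt{S_0^2-\nu^2}/\nu$~\cite{BSBK,SKB}.

Now fix a number $N\ge2$ and a depth $0\le A<1$, and put
\begin{equation}
\mu=\sqrt{1-A^2},\quad a=\arcsin\mu,\quad b=(N-1)\pi-a,
\end{equation}
so that $b\ge a$. Solitons deeper than $A$ have $|\lambda|<\mu$, and the choice $A=0$ counts all solitons. Their number is the number of multiples of $2\pi$ in the open interval $(F(-\mu),F(\mu))$.

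We therefore follow two pendulums driven by the same pulse, writing
\[
\theta(x;\pm\mu)=m(x)\pm s(x),\qquad ue^{im}=\xi+i\eta
\]
with real $\xi$ and $\eta$. Equation~(\ref{pend}) becomes
\begin{equation}
s'=2\mu-2\xi\sin s,\qquad m'=-2\eta\cos s,
\label{sm}
\end{equation}
where $s(0)=a$, $m(0)=0$, and $\xi^2+\eta^2\le R^2$. Conversely, any such $\xi(x)$ and $\eta(x)$ define an admissible pulse $u=(\xi+i\eta)e^{-im}$.

The interval $(F(-\mu),F(\mu))$ has the center $m+\Phi-\pi$ and the half-width $s+a$, both evaluated at $x=S_0$. A block of $N$ consecutive multiples of $2\pi$ has the half-width $(N-1)\pi$, and its center can be any point of $(N-1)\pi+2\pi\mathbb{Z}$. Hence there are at least $N$ solitons deeper than $A$ if and only if
\begin{equation}
s(S_0)-b>\|m(S_0)+\Phi-N\pi\|,
\label{crit}
\end{equation}
where $\|y\|$ denotes the distance from $y$ to $2\pi\mathbb{Z}$.

We also need a property of phase staircases, for which $|u|=1$ and the phase is piecewise constant: {\em a staircase with $n$ steps generates at most $n$ solitons}. To see this, take the step heights in $[0,2\pi]$ and let $\Phi$ be their sum. Let $\vartheta$ be $\theta$ plus the sum of the steps already passed. Between steps,
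\begin{equation}
\vartheta'=2(\sin\alpha-\sin\vartheta),
\label{free}
\end{equation}
and just after the last step $F=\vartheta-(\pi-\alpha)$. For the solutions $\vartheta_\pm$ with $\lambda=\pm1$, define
\[
J=\left\lceil\frac{\vartheta_+-\pi/2}{2\pi}\right\rceil-
\left\lfloor\frac{\vartheta_-+\pi/2}{2\pi}\right\rfloor .
\]
Before the first step $J=0$. Between steps $J$ is constant, because $\vartheta_\pm$ can neither reach nor leave their equilibria $\pm\pi/2+2\pi\mathbb{Z}$. At a step the ceiling grows by at most one and the floor does not decrease, so finally $J\le n$. This final value equals $\lceil F(1)/2\pi\rceil-\lfloor F(-1)/2\pi\rfloor-1$, which is the number of solitons.

\section{Analytical results}
\label{results}

{\em The optimal diagram.} The total phase shift enters through the mismatch
\begin{equation}
\Delta=\|\Phi-N\pi\|\in[0,\pi].
\end{equation}
Let $p_*=1/(\mu+R)$. For $0\le p\le p_*$, define $H(s,p)$ as the positive root of
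\begin{equation}
\mu H+RW=1,\qquad W=\sqrt{H^2\sin^2s+p^2\cos^2s}.
\label{Hdef}
\end{equation}
The left-hand side increases strictly with $H>0$ and is at most 1 at $H=p_*$. The root is therefore unique, it does not increase with $p$, and
\begin{equation}
H(s,p)\ge p_*,\qquad H(s,p_*)=p_*.
\label{Hprop}
\end{equation}
Explicitly,
\[
H=\frac{1-R^2p^2\cos^2s}
{\mu+R\sqrt{\sin^2s+p^2\cos^2s\,(\mu^2-R^2\sin^2s)}}.
\]

Our first result is the following. {\em An input of the form~(\ref{class}) that generates at least $N$ solitons deeper than $A$ exists if and only if $S_0>S_N$, where}
\begin{equation}
\begin{split}
S_N&=\tfrac12\max_{0\le p\le p_*}G(p),\\
G(p)&=p\Delta+\int_a^bH(s,p)\,ds.
\end{split}
\label{main}
\end{equation}
{\em It can be chosen with $|u|=R$ throughout the pulse. For $R=1$ and every $S_0>S_N$, pure phase modulation can produce exactly $N$ such solitons.}

The derivation is a Hamilton--Jacobi verification argument, a standard tool of optimal control. Locking a potential to its own Pr\"ufer angle, and comparing two such angles, are known devices for Schr\"odinger operators~\cite{Liu,LS}.

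We begin with necessity. For any admissible pulse and any $p\in[0,p_*]$, Eq.~(\ref{sm}) and the Cauchy--Schwarz inequality give
\begin{align}
Hs'+p|m'|&\le2\mu H+2|\xi|H|\sin s|+2|\eta|\,p|\cos s|\nonumber\\
&\le2\mu H+2RW=2.
\label{calib}
\end{align}
The term $Hs'$ is a total derivative, whether or not $s$ is monotonic. Integration yields
\begin{equation}
2S_0\ge\int_a^{s(S_0)}H\,ds+p\,|m(S_0)|.
\label{integ}
\end{equation}
If the criterion~(\ref{crit}) holds, the triangle inequality gives $s(S_0)-b>\max\{0,\Delta-|m(S_0)|\}$. By Eq.~(\ref{Hprop}),
\[
\int_b^{s(S_0)}H\,ds\ge p_*[s(S_0)-b]>p\,[\Delta-|m(S_0)|].
\]
Inserting this in Eq.~(\ref{integ}), we find $2S_0>G(p)$ for every $p$. Thus $S_0>S_N$.

For sufficiency, choose $\sigma=\pm1$ so that $\sigma\Delta+\Phi-N\pi\in2\pi\mathbb{Z}$, and drive Eq.~(\ref{sm}) with
\begin{equation}
u=-Re^{-im}\,\frac{H\sin s+i\sigma p\cos s}{W}.
\label{opt}
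\end{equation}
For $p=0$ this means $u=-Re^{-im}\,{\rm sgn}(\sin s)$. With this choice $|u|=R$, $s'\ge2\mu$, and Eq.~(\ref{calib}) is an equality. We may use $s$ as a parameter along the pulse, and obtain
\begin{equation}
m=\sigma\int_a^sw\,ds,\qquad 2x=\int_a^sH\,ds+p\,|m|,
\label{param}
\end{equation}
where
\[
w=\frac{Rp\cos^2s}{\mu W+RH\sin^2s},
\]
and $w=0$ for $p=0$. Equations~(\ref{opt}) and~(\ref{param}) give the pulse by quadratures. It remains to select $p$ and the end point $x_1$.

Since $W\ge p$, we have $0\le w\le R/\mu$. Moreover, $w$ is continuous in $p$ wherever $\sin s\ne0$. By dominated convergence, $M(p)=\int_a^bw\,ds$ is continuous on $[0,p_*]$, and $M(0)=0$. There are two cases.

(i) If $\Delta\le M(p_*)$, choose $p$ with $M(p)=\Delta$ and stop at $s=b$. There $m=\sigma\Delta$, so both sides of Eq.~(\ref{crit}) vanish. Equation~(\ref{param}) gives $2x_1=G(p)$.

(ii) If $\Delta>M(p_*)$, choose $p=p_*$ and continue beyond $s=b$ until $s-b+|m|=\Delta$. Both sides of Eq.~(\ref{crit}) then equal $\Delta-|m|$, and $2x_1=p_*(s-a+|m|)=G(p_*)$.

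In either case the two sides of Eq.~(\ref{crit}) are equal at a point $x_1\le S_N$. Beyond $x_1$ we use Eq.~(\ref{opt}) with $p=0$, which keeps $m$ fixed and increases $s$. The criterion is then satisfied for every $S_0>x_1$. This proves sufficiency, and necessity forces $x_1=S_N$.

Finally, let $R=1$. At $x_1$ we have $s-b<\pi$, because $s=b$ in case (i) and $|m|>0$ in case (ii). For a pulse slightly longer than $x_1$, the half-width $s+a$ is thus below $N\pi$, and there are exactly $N$ eigenvalues in $(-\mu,\mu)$. Filling any remaining length with the background $e^{i\Phi}$ changes nothing. This completes the derivation.

The result does not rely on ideal jumps. By Eq.~(\ref{pend}) and Gronwall's inequality, the functions $F$ of two admissible pulses $u$ and $\tilde u$ differ by at most $2e^{2RS_0}\int|u-\tilde u|\,dx$. Since the inequality~(\ref{crit}) is strict, the threshold for $R=1$ is the same when only smooth phase profiles are allowed.

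{\em Number of solitons.} For $R=0$ we have $H=p_*=1/\mu$, and Eq.~(\ref{main}) gives
\begin{equation}
S_N^{\rm rect}=\frac{(N-1)\pi-2a+\Delta}{2\mu}.
\label{rect}
\end{equation}
At $A=0$ these thresholds form the straight separation lines $\phi\pm S_0\in\pi\mathbb{Z}$ of Refs.~\cite{BSBK,SKB}. For $R=1$ and $A=0$ we obtain instead
\begin{equation}
S_N=\tfrac12\max_{0\le p\le1/2}\left[p\Delta+(N-2)h(p)\right],
\label{passive}
\end{equation}
where $h(p)=\int_0^\pi H\,ds$ decreases from $h(0)=2$ to $h(1/2)=\pi/2$. Taking $p=1/2$ gives a lower bound, and using $h\le2$ and $p<2/\pi$ gives an upper bound:
\begin{equation}
\frac12\,S_N^{\rm rect}\le S_N\le\frac2\pi\,S_N^{\rm rect}.
\end{equation}
At fixed duration, every nonzero threshold power is thus reduced by a factor between $\pi^2/4$ and 4.

Equation~(\ref{passive}) also gives $S_N\ge N-2$, with equality at $\Delta=0$. When $\Phi$ is free, the largest possible number of solitons is therefore
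\begin{equation}
N_{\max}=\lceil S_0\rceil+1,
\end{equation}
whereas rectangular pulses give at most $\lceil2S_0/\pi\rceil+1$.

The total phase shift no longer dictates the parity. At $\Phi=0$, a rectangular pulse always gives an even number of solitons. For $N=3$ and $R=1$, however, we have $\Delta=\pi$ and
\[
M(p_*)=\int_0^\pi\frac{\cos^2s}{1+\sin^2s}\,ds=(\sqrt2-1)\pi .
\]
Case (ii) applies, so exactly three solitons can be generated at $\Phi=0$ if and only if $S_0>\pi/2$.

{\em Depth of solitons.} Let $R=1$. For any $A$, the threshold is lowest at $\Delta=0$, where the maximum in Eq.~(\ref{main}) is at $p=0$ and $H=1/(\mu+|\sin s|)$. For $A>0$ we use
\[
\int\frac{ds}{\sin a+\sin s}=\frac1A\ln\frac{\sin[(s+a)/2]}{\cos[(s-a)/2]}
\]
and find
\begin{equation}
S_N=\frac{(N-3)\ln(1+A)-(N-1)\ln(1-A)}{2A}.
\label{depth}
\end{equation}

The optimal input~(\ref{opt}) is now a {\em binary phase mask}, $u=\pm1$, with $N$ sign reversals. The first is at $x=0$ and the last at $x=S_N$. For $N\ge3$, the two outer spacings and the $N-3$ inner ones are
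\begin{equation}
d_{\rm out}=\frac1{2A}\ln\frac1{1-A},\qquad
d_{\rm in}=\frac1{2A}\ln\frac{1+A}{1-A}.
\label{mask}
\end{equation}
For this mask, $F(\pm\mu)$ are multiples of $2\pi$ that differ by $2\pi(N-1)$. It therefore generates $N$ solitons of depth at least $A$, and by the staircase bound it generates no others. No admissible pulse of the same area makes $N$ solitons all deeper than $A$.

To compare with earlier designs, consider pulses $u=\rho e^{i(kx+\chi)}$ with constant $\rho\le1$. They include the boxes of Refs.~\cite{BP,RR} that do not exceed the background, and the linear ramps of Ref.~\cite{Wu}. By Eq.~(\ref{pend}), the angle $\theta+kx+\chi$ rotates at the mean rate $2g(\lambda+k/2)$. Here $g(y)={\rm sgn}(y)\sqrt{y^2-\rho^2}$ for $|y|>\rho$, and $g=0$ otherwise. A long pulse thus produces
\[
\frac{g(k/2+\mu)-g(k/2-\mu)}{\pi}\le\frac2\pi\sqrt{\mu(1+\mu)}
\]
solitons deeper than $A$ per unit area. Indeed, the numerator is at most $2\mu$ if the two arguments lie on opposite sides of $[-\rho,\rho]$. Otherwise, since $g$ is odd, nondecreasing, and concave for $y>\rho$, it is at most $g(\rho+2\mu)$. Equality holds at $\rho=1$, $k=2+2\mu$.

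The area per soliton in a long train is therefore
\begin{equation}
\frac{\pi}{2\mu},\qquad
\frac{\pi}{2\sqrt{\mu(1+\mu)}},\qquad
\frac1A\ln\frac{1+A}{\mu}
\end{equation}
for the best box, the best linear ramp, and the optimal mask, respectively. As $A\to0$ these values tend to 1.57, 1.11, and 1. For intensity dips of 99\% ($\mu=0.1$) they are 15.7, 4.7, and 3.0. As the solitons become black, the first two diverge as powers of $1/\mu$, and the third only logarithmically.

Table~\ref{tab} evaluates Eqs.~(\ref{rect}) and~(\ref{depth}) at two areas from the range studied in Ref.~\cite{BSBK}. Three solitons were observed there at $T=20$~ns and $S_0=0.75\pi$. At this area, the model limits the weakest of three intensity dips from a rectangular pulse to 23\%. Three phase reversals 10~ns apart raise it to 76\%. Four reversals spaced by 5.5, 9.0, and 5.5~ns give four solitons, which no rectangular pulse of this area can do.

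\begin{table}
\caption{Largest possible intensity dip $A^2$ of the shallowest of $N$ solitons, with the best total phase shift. A dash means that $N$ solitons cannot be generated.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$S_0$ & $N$ & Rectangular pulse & Optimal mask\\
\hline
$0.75\pi$ & 2 & 0.79 & 0.99\\
 & 3 & 0.23 & 0.76\\
 & 4 & -- & 0.17\\
$1.5\pi$ & 3 & 0.70 & 0.98\\
 & 4 & 0.36 & 0.87\\
 & 5 & -- & 0.63\\
 & 6 & -- & 0.26
\end{tabular}
\end{ruledtabular}
\end{table}

{\em Prescribed soliton trains.} An isolated phase step of height $\pi-2\alpha$ generates one soliton, with $\lambda=\sin\alpha$~\cite{GKY}. Steps at a finite distance perturb each other's eigenvalues. Our second result shows that this effect can be compensated exactly.

Let $\lambda_j=\sin\alpha_j$, $j=1,\dots,N$, be any distinct numbers in $(-1,1)$, in increasing order. Choose $\epsilon>0$ such that
\[
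\alpha_{j+1}-\alpha_j\ge2\epsilon,\qquad |\alpha_j|\le\pi/2-\epsilon,
\]
and any spacing
\begin{equation}
d\ge\frac{1}{\min_j\cos\alpha_j}\,\ln\frac1{\sin(\epsilon/2)}.
\label{spacing}
\end{equation}
{\em Then there is a phase staircase with $N$ steps, at $x=0,d,\dots,(N-1)d$, whose discrete eigenvalues are exactly $\lambda_1,\dots,\lambda_N$. Its $k$th step is within $2\epsilon$ of $\pi-2\alpha_k$. No staircase with fewer steps has this spectrum.}

To prove this, write the step heights as $\pi-2\beta_k$, with $\beta$ in the cube $|\beta_k-\alpha_k|\le\epsilon$. Fix $j$, put $\alpha=\alpha_j$, and let $\beta$ lie on one of the two faces $\beta_j=\alpha_j\pm\epsilon$. Then
\begin{equation}
\epsilon\le|\alpha-\beta_k|\le\pi-\epsilon\quad\mbox{for all }k.
\label{sep}
\end{equation}
Equation~(\ref{free}) has the repelling points $r_n=\pi-\alpha+2\pi n$. The interval $(r_{n-1},r_n)$, which we call basin $n$, is invariant. It contains one attracting point, $\alpha+2\pi n$, at a distance of at least $2\epsilon$ from its ends.

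Suppose that just before step $k$ we have $\vartheta=\alpha+2\pi n+\delta$ with $|\delta|\le\epsilon$. This holds for $k=1$, with $n=\delta=0$. Just after the step,
\[
\vartheta=r_n+y,\qquad y=2(\alpha-\beta_k)+\delta .
\]
By Eq.~(\ref{sep}), $\epsilon\le|y|\le2\pi-\epsilon$, and $y$ has the sign of $\alpha-\beta_k$. Thus $\vartheta$ moves to basin $n+1$ if $\beta_k<\alpha$, and stays in basin $n$ otherwise.

Between steps, Eq.~(\ref{free}) implies $Q'=-2Q\cos\alpha$ for
\[
Q=\frac{\sin[(\vartheta-\alpha)/2]}{\cos[(\vartheta+\alpha)/2]}.
\]
Just after the step, $|Q|\le1/|\sin(y/2)|\le1/\sin(\epsilon/2)$. After the distance~(\ref{spacing}), we have
\[
|\sin[(\vartheta-\alpha)/2]|\le|Q|\le\sin(\epsilon/2).
\]
So $\vartheta$ is again within $\epsilon$ of the attracting point of its basin, and the argument repeats at the next step.

The final basin index $n$ is the number of $k$ with $\beta_k<\alpha_j$, and $2\pi(n-1)<F(\lambda_j)<2\pi n$. This index is $j$ on the face $\beta_j=\alpha_j-\epsilon$, and $j-1$ on the opposite face. Hence the continuous function
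\[
f_j(\beta)=F(\lambda_j)-2\pi(j-1)
\]
is positive on the first face and negative on the second.

The Poincar\'e--Miranda theorem~\cite{Miranda} states that $N$ continuous real functions on an $N$-dimensional cube have a common zero if, for each $j$, the $j$th function has opposite signs on the $j$th pair of faces. At such a zero every $\lambda_j$ is an eigenvalue. The staircase bound of Sec.~\ref{theory} shows that there are no others, and that fewer steps cannot suffice. This completes the proof.

For nearly black trains this construction is also close to the shortest possible. Take $\alpha_j=(2j-N-1)\epsilon$, with $N$ fixed and $\epsilon\to0$. The smallest spacing in Eq.~(\ref{spacing}) gives the area $(N-1)\ln(1/\epsilon)+O(1)$. The lower bound~(\ref{depth}), taken at $A=\cos[(N-1)\epsilon]$, has the same form.

All these statements concern the lossless NLS model with the input treated as an initial condition. A phase acquired during launching~\cite{SKB} can be included in $\Phi$, but we have not modeled how an antenna distorts a structured pulse. We have also not minimized the accompanying radiation or the distance over which the solitons separate. These effects, together with damping, will determine how closely a YIG film approaches Table~\ref{tab}.

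In conclusion, we have obtained the exact threshold for generating a given number of dark solitons of a given depth, for every total phase shift and peak amplitude. The known diagram for rectangular pulses is its zero-amplitude limit. With the total phase left free, the optimum is a sequence of $\pi$ phase reversals. Adjustable step heights give independent control of every soliton in the train. Since only the NLS equation was used, the results apply equally to its optical and matter-wave realizations.

\end{document}
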